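\documentclass[10pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cH}{\mathcal H}
\newcommand{\cG}{\mathcal G}
\newcommand{\cE}{\mathcal E}
\newcommand{\cT}{\mathcal T}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\core}{core}

\title{Online Ramsey Games on the integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The integers $1,\dots,n$ are revealed in random order, and a player has to give each of them one of $r$ colors as soon as it appears. She loses when she completes a monochromatic arithmetic progression of length $k$.

We prove that the threshold for the duration of this game is $n^{\frac{k-2}{k-1}(1-k^{-r})}$ for all $k\geq3$ and $r\geq1$. More generally, we determine the threshold for every strictly balanced partition regular system of linear equations. This gives online versions of the theorems of van der Waerden, Schur, Brauer and Folkman in random sets. The proof adapts the rooted container argument that Noever developed for the multicolor game on graphs.
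\end{abstract}

\section{Introduction}

We study a game for one player, called Painter, on the set $[n]=\{1,\dots,n\}$. The elements of $[n]$ are revealed one at a time in uniformly random order, and Painter has to give each of them one of $r$ colors before she sees the next. She loses as soon as a color class contains an arithmetic progression of length $k$. For large $n$, van der Waerden's theorem says that she must lose eventually. The question is how long she can hold out.

More generally, let $M$ be an integer matrix with $k$ columns. By a \emph{solution} we mean a vector $x$ of $k$ distinct positive integers with $Mx=0$. We call $M$ \emph{partition regular} if every finite coloring of $\mathbb N$ has a monochromatic solution. In the \emph{online $M$-avoidance game} Painter loses when she creates such a solution. A function $N_0(M,r,n)$ is a \emph{threshold} for the game if some strategy lasts $N$ steps with probability $1-o(1)$ whenever $N\ll N_0$, while every strategy does so with probability $o(1)$ whenever $N\gg N_0$.

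The offline problem, in which Painter sees all $N$ integers in advance, is well understood. For $W\subseteq[k]$ let $d_W$ be the dimension of the projection of $\ker M$ onto the coordinates in $W$, and let $d=d_{[k]}$. If $M$ is partition regular, then $d_W\geq2$ whenever $|W|\geq2$, because a relation $x_i=cx_j$ with $c\neq1$ can be avoided with two colors. Put
\[
m(M)=\max_{|W|\geq2}\frac{|W|-1}{d_W-1}.
\]
We call $M$ \emph{strictly balanced} if $k\geq3$ and only $W=[k]$ attains the maximum. R\"odl and Ruci\'nski \cite{RR95,RR97} proved the first half of the following theorem, and its second half for density regular systems such as progressions. Friedgut, R\"odl and Schacht completed the proof; see also Conlon and Gowers \cite{CG}.

\begin{theorem}[\cite{RR97,FRS}]\label{thm:offline}
Let $M$ be partition regular with $m(M)>1$, and let $r\geq2$. The probability that a random $N$-element subset of $[n]$ has an $r$-coloring without monochromatic solutions tends to $1$ if $N\ll n^{1-1/m(M)}$, and to $0$ if $N\gg n^{1-1/m(M)}$.
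\end{theorem}

Later work has treated sharp thresholds \cite{FHPS}, progressions of different lengths in different colors \cite{Zohar}, and Maker--Breaker games on random sets \cite{Hancock}.

Online coloring has been studied for random graphs. Friedgut, Kohayakawa, R\"odl, Ruci\'nski and Tetali \cite{FKRRT} introduced the game in which the edges of $K_n$ arrive in random order, and solved it for triangles and two colors. Marciniszyn, Sp\"ohel and Steger analyzed the greedy strategy \cite{MSS1} and proved it optimal for two colors and many graphs \cite{MSS2}. Noever extended the upper bound to any number of colors. A special case of these results reads as follows.

\begin{theorem}[\cite{MSS1,Noever}]\label{thm:graphs}
Let $F$ be a clique or a cycle with $v\geq3$ vertices and $k$ edges. The game in which Painter colors the edges of $K_n$ with $r$ colors and avoids a monochromatic $F$ has threshold $n^{(2-\frac{v-2}{k-1})(1-k^{-r})}$.
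\end{theorem}

An approach through deterministic games appears in \cite{BMS12}, and the vertex coloring version is solved in \cite{MRS}.

We know of no earlier work on the online problem for the integers. For progressions of length three and two colors, the results above only place the threshold between $n^{1/3}$, where the first progression appears, and the offline value $n^{1/2}$. We show that the answer is $n^{4/9}$, and we solve the problem for all strictly balanced systems and any number of colors.

\begin{theorem}\label{thm:main}
Let $M$ be a strictly balanced partition regular matrix with $k$ columns and a kernel of dimension $d$, and let $r\geq1$. Then the online $M$-avoidance game with $r$ colors has threshold
\[
N_0(M,r,n)=n^{\frac{k-d}{k-1}\left(1-k^{-r}\right)}.
\]
\end{theorem}

The classical configurations are all strictly balanced.
\begin{itemize}
\item Every partition regular system with $d=2$ and $k\geq3$ is strictly balanced. This covers progressions, Schur triples, and Brauer's configuration of a progression together with its difference.
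\item So is every partition regular equation with $k\geq3$ variables and nonzero coefficients, since $d_W=|W|$ for $W\neq[k]$.
\item So is Folkman's system of all $k=2^d-1$ nonempty subset sums of $d\geq2$ integers. Here $|W|\leq2^{d_W}-1$, and $(2^s-2)/(s-1)$ is strictly increasing for $s\geq2$.
\end{itemize}
We do not determine the threshold of systems that are not strictly balanced. For them, projecting onto a minimal $W$ that attains $m(M)$ gives the lower bound $n^{(1-1/m(M))(1-3^{-r})}$. Its exponent tends to the offline one as $r\to\infty$.

The lower bound in Theorem~\ref{thm:main} comes from the greedy strategy, as in \cite{MSS1}. For the upper bound we follow Noever's plan \cite{Noever}. Say that a color closes an integer if using it there would complete a monochromatic solution. We cut the game into $r$ phases. Integers that arrive in phase $j$ and are closed by $j-1$ given colors must receive new colors. We show that one of the new colors closes many of the integers that the earlier colors already close. The tool is a container theorem in which the missing element of each solution is confined to a prescribed sparse set of roots. It plays the role of Noever's rooted version of the K\L R conjecture. After $r-1$ phases, so many solutions consist of integers closed by the same $r-1$ colors that one of them arrives in the last phase.

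One part of this plan has to be replaced. Noever uses sparse regularity and shows that the roots are well distributed over all large sets of vertices. This works because the graph has far fewer vertices than edges, and the integers have no such smaller ground set. We use instead that each new color class is polynomially smaller than the previous one. We can therefore afford to list every set of roots that later phases might produce. We then shrink a container of the current color class until the class closes its share of each set on the list. Thus in our proof the roots come from the later colors rather than the earlier ones. The shrinking is in the spirit of the dense model arguments of \cite{CG}. The way in which we cover a set by containers of color classes is taken from Nenadov and Steger \cite{NS}.

\subsection{Preliminaries and Notation}

The integers $k\geq3$ and $r\geq1$ are fixed, $n$ is large, and a.a.s.\ means with probability $1-o(1)$. For a hypergraph $\cE$ we write $e(\cE)$ for its number of edges, and $\Delta_i(\cE)$ for the largest number of edges containing a given set of $i$ vertices.

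Throughout, $\cH=\cH_n$ is a $k$-uniform hypergraph on a set $V$ of $n$ vertices. We abbreviate $\Delta_i=\Delta_i(\cH)$ and $e(U)=e(\cH[U])$. A set $A\subseteq V$ \emph{closes} a vertex $x$ if some edge $f\ni x$ satisfies $f\setminus\{x\}\subseteq A$. The set of vertices closed by $A$ is $\cl(A)$. An empty intersection of such sets is $V$.

We compare the degrees of $\cH$ with a function $D=D(n)$, and put
\[
\tau=D^{-1/(k-1)},\qquad K=\tau n.
\]
In our application $K$ is the offline threshold.

\begin{definition}
The hypergraph $\cH$ is \emph{tame} if it has an edge, $K\geq n^{\Omega(1)}$,
\[
\Delta_1=O(D),\qquad \Delta_2=O(D/n),\qquad \Delta_{k-1}=O(1),
\]
and $\Delta_i=O(D\tau^{i-1}K^{-1/k})$ for $2\leq i\leq k-1$.
\end{definition}

If $\cH$ is tame, then $\Delta_2\geq1$ forces $D=\Omega(n)$. Hence $\tau=O(n^{-1/(k-1)})$, $K\leq n$ and $\tau K^{1/k}=o(1)$.

Given a function $\omega=\omega(n)$ with $1/\log n\leq\omega\leq\log n$, we define
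\[
p=q_1=\omega\tau K^{-k^{-r}},\qquad \lambda_j=Dq_j^{k-1},\qquad q_{j+1}=\lambda_jq_j.
\]
One should think of $q_j$ as the density of the $j$-th color class, and of $\lambda_j$ as the proportion of vertices that it closes. Since $q_{j+1}/\tau=(q_j/\tau)^k$, we have
\begin{equation}\label{eq:q}
\lambda_j=\lambda_1^{k^{j-1}},\qquad q_r=\omega^{k^{r-1}}\tau K^{-1/k},\qquad nq_{r+1}=nDq_r^k=\omega^{k^r}.
\end{equation}
For tame $\cH$ the numbers $p/\tau$ and $\lambda_j$ are at most $n^{-\Omega(1)}$, and $nq_j\geq n^{\Omega(1)}$ for $j\leq r$. Moreover
\begin{equation}\label{eq:step}
\Delta_ip^{k-i}=O\big((p/\tau)^{k-i}\big)\qquad(1\leq i\leq k).
\end{equation}
If $\omega\geq1$, then $q_r\geq\tau K^{-1/k}$ and $q_{j+1}\leq p\lambda_j$ give
\begin{equation}\label{eq:room}
1\geq\frac{q_r}{q_{j+1}}\geq\frac{\tau}{p}\cdot\frac1{\lambda_jK^{1/k}}\qquad(1\leq j\leq r-1).
\end{equation}

\subsubsection{Rich sets}

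Dense sets of integers need not contain Schur triples, so we measure the size of a set by its colorings.

\begin{definition}
A set $U\subseteq V$ is \emph{$(s,\beta)$-rich} if every coloring of $U$ with $s$ colors has at least $\beta nD$ monochromatic edges. The hypergraph $\cH$ is \emph{robustly Ramsey} if for every $s$ there is $\beta>0$ such that $V$ is $(s,\beta)$-rich for all large $n$.
\end{definition}

Let $\core_\beta(C)$ be the set of vertices of $C$ that lie in at least $\beta D$ edges of $\cH[C]$.

\begin{lemma}\label{lem:rich}
If $U_1\cup\dots\cup U_m$ is $(ms,m\beta)$-rich, then some $U_i$ is $(s,\beta)$-rich. If $C$ is $(s+1,2\beta)$-rich, then $\core_\beta(C)$ is $(s,\beta)$-rich.
\end{lemma}

\begin{proof}
Suppose that no $U_i$ is $(s,\beta)$-rich, and take colorings that show this, with disjoint palettes. Color every vertex as in the first $U_i$ that contains it. This creates fewer than $m\beta nD$ monochromatic edges. For the second statement, extend a coloring of the core by giving one new color to the rest of $C$. The rest spans at most $\beta nD$ edges.
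\end{proof}

Richness in the integers comes from a theorem of Frankl, Graham and R\"odl.

\begin{theorem}[\cite{FGR}]\label{thm:fgr}
Let $M$ be partition regular with a kernel of dimension $d$. For every $s$ there is $c>0$ such that, for large $n$, every $s$-coloring of $[n]$ has at least $cn^d$ monochromatic vectors $x\in[n]^k$ with $Mx=0$.
\end{theorem}

\subsubsection{A container statement for rooted edges}

A \emph{root system of order $a\in\{1,k\}$} is a nonempty family $\cG$ of one-element subsets of $V$ (if $a=1$) or of edges of $\cH$ (if $a=k$). A \emph{completion} of $\cG$ in a set $A$ consists of a member $f\in\cG$ and, for each $x\in f$, a $(k-1)$-set $B_x\subseteq A$ such that $B_x\cup\{x\}$ is an edge of $\cH$. The roots themselves need not lie in $A$.

\begin{definition}
A root system $\cG$ is \emph{$j$-admissible} if every vertex lies in at most $\lambda_jK^{1/k}|\cG|/n$ of its members and, in case its order is $k$, also $\lambda_j^k|\cG|\geq D$.
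\end{definition}

A set of density $q_j$ should contain about $\lambda_j^a|\cG|$ completions. The next theorem says that every set with far fewer completions avoids linearly many vertices, and that a small part of the set identifies these vertices.

\begin{theorem}\label{thm:rooted}
Let $\cH$ be tame, $\omega\geq1$ and $1\leq j\leq r-1$. For every $\beta>0$ there is an integer $b$ such that for every $\eta>0$ there is $\alpha>0$ for which the following holds when $n$ is large.

Let $C\subseteq V$, and let $\cG$ be a $j$-admissible root system of order $a$ whose members are contained in $\core_\beta(C)$. Then to every $b$-tuple $F$ of sets of at most $\eta nq_j$ vertices we can assign a set $C(F)\subseteq C$ with $|C(F)|\leq|C|-n/b$, with the following property. If $\cG$ has at most $\alpha\lambda_j^a|\cG|$ completions in $A\subseteq C$, then $A\subseteq C(F)$ for some such $F$ consisting of subsets of $A$.
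\end{theorem}

It matters that $b$ does not depend on $\eta$, and that neither $b$ nor $\alpha$ depends on $\cG$. The proof is given in Section~\ref{sec:rooted}.

\section{Proof of Main Theorem}

The game makes sense for any hypergraph: the vertices arrive in random order, and Painter has to avoid a monochromatic edge. We prove the following more general statement.

\begin{theorem}\label{thm:hyper}
If $\cH$ is tame and robustly Ramsey, then the game on $\cH$ with $r$ colors has threshold $K^{1-k^{-r}}$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $V=[n]$, let the edges of $\cH$ be the sets of entries of the solutions in $[n]^k$, and let $D=n^{d-1}$. Then $\tau=n^{-(d-1)/(k-1)}$ and $K=n^{(k-d)/(k-1)}$. Strict balance applied to a pair $W$ gives $d<k$, so $K\geq n^{\Omega(1)}$.

Fixing the coordinates in $W$ leaves $O(n^{d-d_W})$ solutions. As $d_W=|W|$ for $|W|\leq2$, we get $\Delta_1=O(D)$ and $\Delta_2=O(D/n)$. Now let $|W|=i$ with $2\leq i\leq k-1$. Strict balance says that $(d_W-1)(k-1)>(i-1)(d-1)$. Both sides are integers, so
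\[
d_W-1\geq\frac{(i-1)(d-1)}{k-1}+\frac1{k-1}.
\]
Therefore $\Delta_i=O(D\tau^{i-1}n^{-1/(k-1)})=O(D\tau^{i-1}K^{-1/k})$. For $i=k-1$ the same inequality gives $d_W-1>d-2$. Thus $d_W=d$ and $\Delta_{k-1}=O(1)$, and $\cH$ is tame.

Since $M$ has a solution, the vectors of $\ker M$ with two equal coordinates lie in finitely many proper subspaces. Only $O(n^{d-1})$ of them belong to $[n]^k$. Hence $\cH$ is robustly Ramsey by Theorem~\ref{thm:fgr}, and Theorem~\ref{thm:hyper} applies.
\end{proof}

From now on $\cH$ is tame and robustly Ramsey. We generate the random order by giving the vertices independent uniform arrival times in $[0,1]$. By conditioning on her random choices, we may assume that Painter is deterministic. \emph{Phase $j$} is the time interval $((j-1)p,jp]$, and $X_j$ is the set of vertices that arrive during it. Given the earlier phases, every vertex that has not yet arrived lies in $X_j$ independently, with a probability between $p$ and $2p$, for each $j\leq r$.

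The \emph{greedy strategy} always uses the smallest color that does not complete a monochromatic edge. We prove the following lemma in Section~\ref{sec:aux}.

\begin{lemma}\label{lem:greedy}
If $\omega\to0$, then the greedy strategy a.a.s.\ survives until time $p$.
\end{lemma}

Call a set $T\subseteq V$ \emph{dangerous} if there are $r-1$ color classes each of which closes every vertex of $T$. Painter loses once all vertices of an edge inside $T$ have arrived. Indeed, either one of them has one of these $r-1$ colors, or they all have the remaining color.

\begin{lemma}\label{lem:dangerous}
Let $\omega\to\infty$. For every $\xi>0$ there is $c>0$ such that the following holds for large $n$ and every strategy, with probability at least $1-\xi$. After $r-1$ phases either Painter has lost, or there is a dangerous set $T$ with $e(T)\geq c\,\omega^{k^r}p^{-k}$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:hyper}]
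A.a.s.\ each of the first $r$ phases has $(1+o(1))np$ steps, and $np=\omega K^{1-k^{-r}}$. If $N\ll K^{1-k^{-r}}$, choose $\omega\to0$ with $np\geq2N$ and apply Lemma~\ref{lem:greedy}.

If $N\gg K^{1-k^{-r}}$, choose $\omega\to\infty$ with $2rnp\leq N$. Condition on an outcome of the first $r-1$ phases that provides a set $T$ as in Lemma~\ref{lem:dangerous}. The set $X_1\cup\dots\cup X_r$ can be coupled to contain a set $X'$ that includes every vertex independently with probability $p$. The number of edges inside $T\cap X'$ has mean $\mu\geq c\,\omega^{k^r}\to\infty$. By \eqref{eq:step} its variance is at most $\mu\sum_{i=1}^k\binom ki\Delta_ip^{k-i}=O(\mu)$. So a.a.s.\ there is such an edge, and Painter loses. Altogether she survives $N$ steps with probability at most $\xi+o(1)$, and $\xi$ was arbitrary.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:dangerous}}

In this section $\omega\to\infty$. For $r=1$ we can take $T=V$, so let $r\geq2$.

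We need some upper bounds that hold however Painter plays. A \emph{tower} in $X\subseteq V$ is a sequence $Y_1,\dots,Y_m$ of pairwise disjoint subsets of $X$ with $Y_j\subseteq\cl(Y_i)$ whenever $i<j$.

\begin{definition}
A set $X\subseteq V$ is \emph{$L$-typical} if the following hold.
\begin{enumerate}
\item[(P1)] We have $|X|\leq Lnp$, and every $x\in V$ lies in at most $L$ edges $f$ with $f\setminus\{x\}\subseteq X$.
\item[(P2)] Every tower $Y_1,\dots,Y_m$ in $X$ with $0\leq m\leq r-1$ satisfies
\[
p\,|\cl(Y_1)\cap\dots\cap\cl(Y_m)|\leq Lnq_{m+1}.
\]
\item[(P3)] Let $Y_1,\dots,Y_{r-1}$ be a tower in $X$, let $1\leq i\leq r-1$ and let $t=q_r/q_{i+1}$. Then one can delete at most $p^{-k}$ edges from $\cH[\cl(Y_{i+1})\cap\dots\cap\cl(Y_{r-1})]$ so that the maximum degree becomes at most $(\tau/p)^{1/2}Dt^{k-1}$.
\end{enumerate}
\end{definition}

Subsets of $L$-typical sets are $L$-typical. The next lemma is also proved in Section~\ref{sec:aux}.

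\begin{lemma}\label{lem:typical}
For every $\xi>0$ there is $L$ such that, for large $n$, the set $X_1\cup\dots\cup X_{r-1}$ is $L$-typical with probability at least $1-\xi/2$.
\end{lemma}

\paragraph{Constants.}
Fix $L$ as in Lemma~\ref{lem:typical}. Let $s_{r-1}=1$ and $s_{j-1}=(r+1)(s_j+1)$. Choose $\beta_0>0$ such that $V$ is $(s_0,\beta_0)$-rich, and let $\beta_j=\beta_{j-1}/(2r+2)$. Since $\Delta_1=O(D)$, there is $\delta>0$ such that $e(U)<\beta_{r-1}nD$ whenever $|U|\leq\delta n$. Let $b_j$ be the integer that Theorem~\ref{thm:rooted} gives for $j$ and $\beta_j$.

For $j=1,\dots,r-1$ in turn, put
\[
\delta_j=\delta\prod_{i<j}\frac{\alpha_i}{L},\qquad \Lambda_j=2^{rb_j^2+1}L,
\]
and choose $\eta_j>0$ so small that $z_j=rb_j^2\eta_j$ satisfies
\begin{equation}\label{eq:eta}
z_j\leq\Lambda_j\qquad\text{and}\qquad z_j\log(e\Lambda_j/z_j)\leq\delta_j/4.
\end{equation}
Then let $\alpha_j$ be the constant that Theorem~\ref{thm:rooted} gives for $j$, $\beta_j$ and $\eta_j$.

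\paragraph{Tests.}
We now make the list of root sets that was announced in the introduction. This construction involves no randomness.

For every $T\subseteq V$, every $j$ and each $a\in\{1,k\}$, fix a largest $j$-admissible root system of order $a$ with all members contained in $T$, if there is one. We call these at most two systems the \emph{$j$-systems} of $T$. We also fix the assignments $F\mapsto C(F)$ of Theorem~\ref{thm:rooted}, with the constants $\beta_j$ and $\eta_j$, for all possible $j$, $C$ and $\cG$.

For every $W\subseteq V$ and $j=r-1,\dots,1$ we define a family $\cT_j(W)$ of subsets of $W$, called \emph{tests}. Let $\cT_{r-1}(W)=\{W\}$, and suppose that $\cT_j$ has been defined. A \emph{$j$-step} from a set $C$ chooses
\begin{itemize}
\item a test $T\in\cT_j(\core_{\beta_j}(C))$,
\item a $j$-system $\cG$ of $T$, and
\item a $b_j$-tuple $F$ of sets of at most $\eta_jnq_j$ vertices,
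\end{itemize}
and replaces $C$ by the corresponding set $C(F)$. A step removes at least $n/b_j$ vertices, so at most $b_j$ steps can be made in succession. A \emph{$j$-descendant} of $W$ is a set reached from $W$ by zero or more $j$-steps. A \emph{$j$-remainder} of $W$ is obtained from $W$ by removing the union of at most $r$ of its $j$-descendants. If $j\geq2$, we let $\cT_{j-1}(W)$ consist of
\begin{enumerate}
\item all $j$-remainders of $W$, and
\item all sets $T\cap\cl(A)$, where $|A|\leq2Lnq_j$ and $T\in\cT_j(\core_{\beta_j}(C))$ for some $j$-descendant $C$ of $W$.
\end{enumerate}

A member of $\cT_{j-1}(W)$ is specified by boundedly many sets of size $O(nq_j)$, boundedly many tests from families $\cT_j(\cdot)$, and $O(1)$ further choices. By downward induction on $j$ we obtain, uniformly in $W$,
\begin{equation}\label{eq:tests}
\log|\cT_j(W)|=O(nq_{j+1}\log n)=o(nq_j).
\end{equation}

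\paragraph{The phases.}
Let $V_0=V$. We call phase $j$ \emph{successful} if all earlier phases are successful and the following objects exist:
\begin{itemize}
\item a color $c_j\notin\{c_1,\dots,c_{j-1}\}$;
\item a set $A_j\subseteq X_j\cap\cl(A_1)\cap\dots\cap\cl(A_{j-1})$ of at most $2Lnq_j$ vertices, all of color $c_j$;
\item a $j$-descendant $C_j$ of $V_{j-1}$ for which $V_j=\core_{\beta_j}(C_j)$ is $(s_j,\beta_j)$-rich.
\end{itemize}
We require in addition that $A_j$ passes all tests, in the following sense.
\begin{itemize}
\item[$(*)$] If $\cG$ is a $j$-system of order $a$ of some $T\in\cT_j(V_j)$, then at least $\alpha_j(\lambda_j/L)^a|\cG|$ members of $\cG$ are contained in $\cl(A_j)$.
\end{itemize}
At the end of a successful phase we fix one such choice of $c_j$, $A_j$ and $C_j$.

Suppose that the first $m$ phases are successful. Then $A_1,\dots,A_m$ is a tower. Starting from any $T_m\in\cT_m(V_m)$, define
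\begin{equation}\label{eq:descent}
T_{i-1}=T_i\cap\cl(A_i)\qquad(i=m,\dots,1).
\end{equation}
By the second rule for tests, $T_i\in\cT_i(V_i)$ for $1\leq i\leq m$. So $(*)$ can be applied at every step of \eqref{eq:descent}.

\begin{claim}\label{claim:phase}
Let $1\leq j\leq r-1$. Condition on an outcome of the first $j-1$ phases in which they are successful and $X_1\cup\dots\cup X_{j-1}$ is $L$-typical. Then a.a.s., uniformly in this outcome, one of the following holds at the end of phase $j$: Painter has lost, $X_1\cup\dots\cup X_j$ is not $L$-typical, or phase $j$ is successful.
\end{claim}

\begin{proof}
Let $R=\cl(A_1)\cap\dots\cap\cl(A_{j-1})$. By (P2) we have $p|R|\leq Lnq_j$. Every vertex arrives in phase $j$ with probability at most $(1+o(1))p$, so by Chernoff's inequality a.a.s.\ $|X_j\cap R|\leq2Lnq_j$.

\smallskip\noindent\emph{Large remainders meet $R$.}
We show that every $j$-remainder $U$ of $V_{j-1}$ with $|U|>\delta n$ satisfies
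\begin{equation}\label{eq:meet}
p\,|U\cap R|\geq\delta_jnq_j.
\end{equation}
This is clear for $j=1$. Otherwise start \eqref{eq:descent} from $T_{j-1}=U\in\cT_{j-1}(V_{j-1})$. Suppose that, for some $1\leq i\leq j-1$,
\[
|T_i|\geq\delta n\prod_{i<l<j}\frac{\alpha_l\lambda_l}{L}.
\]
This holds for $i=j-1$. The right-hand side is $\Omega(nq_j/q_{i+1})$, which exceeds $n/(\lambda_iK^{1/k})$ by \eqref{eq:room}. So the singletons of $T_i$ form an $i$-system of $T_i$, and $(*)$ gives $|T_{i-1}|\geq\alpha_i\lambda_i|T_i|/L$. The displayed bound therefore holds down to $i=0$. Since $T_0=U\cap R$ and $p\lambda_1\cdots\lambda_{j-1}=q_j$, this proves \eqref{eq:meet}.

\smallskip\noindent\emph{Containers for the new colors.}
Now play phase $j$. For each color $c\notin\{c_1,\dots,c_{j-1}\}$, let $A^c$ be the set of vertices of color $c$ in $X_j\cap R\cap V_{j-1}$. Unless Painter has lost, these sets cover $X_j\cap R\cap V_{j-1}$.

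For each such $c$ run the following procedure, starting with $C=V_{j-1}\supseteq A^c$. Look for a test in $\cT_j(\core_{\beta_j}(C))$ with a $j$-system $\cG$, of order $a$ say, that has at most $\alpha_j\lambda_j^a|\cG|$ completions in $A^c$. If there is one, Theorem~\ref{thm:rooted} gives a tuple $F$ of subsets of $A^c$ with $A^c\subseteq C(F)$. Make this $j$-step and repeat. If there is none, stop.

The procedure ends with a $j$-descendant $C^c\supseteq A^c$ of $V_{j-1}$. If $X_1\cup\dots\cup X_j$ is $L$-typical, then by (P1) each member of a root system of order $a$ belongs to at most $L^a$ completions in $A^c$. The stopping rule then shows that $(*)$ holds with $A^c$ and $\core_{\beta_j}(C^c)$ in place of $A_j$ and $V_j$.

\smallskip\noindent\emph{The containers cover almost all of $V_{j-1}$.}
The set $U=V_{j-1}\setminus\bigcup_cC^c$ is a $j$-remainder of $V_{j-1}$. Unless Painter has lost, $X_j\cap U\cap R=\emptyset$. We show that this is unlikely to happen with $|U|>\delta n$.

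A \emph{record} is a list of the steps made for all the colors. A record determines $U$. It involves at most $rb_j^2$ sets from the tuples $F$, and their union $S\subseteq R$ has at most $z_jnq_j$ elements. A record can arise only if $S\subseteq X_j$.

Fix a record with $|U|>\delta n$. At most $Lnp$ vertices arrived before phase $j$, and $p^2\leq\tau^2=o(q_r)$ because $\tau K^{1/k}=o(1)$. By \eqref{eq:meet}, at least $\delta_jnq_j/(2p)$ vertices of $U\cap R$ have therefore not arrived before phase $j$. Hence
\[
\Pr\big[S\subseteq X_j\text{ and }X_j\cap U\cap R=\emptyset\big]\leq(2p)^{|S|}e^{-\delta_jnq_j/2}.
\]
Here the two events are independent if $S\cap U=\emptyset$, and incompatible otherwise.

By \eqref{eq:tests}, at most $2^{rb_j^2|S|}e^{o(nq_j)}$ records have a given set $S$. Using $p|R|\leq Lnq_j$ and \eqref{eq:eta}, we get
\[
\sum_{m\leq z_jnq_j}\binom{|R|}{m}\big(2^{rb_j^2+1}p\big)^m
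\leq\sum_{m\leq z_jnq_j}\frac{(\Lambda_jnq_j)^m}{m!}
\leq\Big(\frac{e\Lambda_j}{z_j}\Big)^{z_jnq_j}\leq e^{\delta_jnq_j/4}.
\]
By the union bound, a.a.s.\ Painter has lost or $|U|\leq\delta n$.

\smallskip\noindent\emph{Choosing the color.}
The set $V_{j-1}$ is $(s_{j-1},\beta_{j-1})$-rich, and it is the union of $U$ and at most $r$ sets $C^c$. By Lemma~\ref{lem:rich}, one of these sets is $(s_j+1,2\beta_j)$-rich. If $|U|\leq\delta n$, it cannot be $U$, so it is some $C^c$. By the same lemma, $\core_{\beta_j}(C^c)$ is $(s_j,\beta_j)$-rich. Thus $c_j=c$, $A_j=A^c$ and $C_j=C^c$ show that phase $j$ is successful.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:dangerous}]
By Lemma~\ref{lem:typical} and Claim~\ref{claim:phase}, with probability at least $1-\xi$ either Painter has lost, or all $r-1$ phases are successful and $X_1\cup\dots\cup X_{r-1}$ is $L$-typical. Assume the latter. Start \eqref{eq:descent} from $T_{r-1}=V_{r-1}$, and put $t_i=q_r/q_{i+1}$. By \eqref{eq:q} we have $nDt_i^k=\omega^{k^r}q_{i+1}^{-k}$. We prove by downward induction that
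\begin{equation}\label{eq:edges}
e(T_i)=\Omega(nDt_i^k)\qquad(0\leq i\leq r-1).
\end{equation}
The set $T_0$ is dangerous, so the case $i=0$ is the lemma.

For $i=r-1$ we have $t_i=1$, and \eqref{eq:edges} holds because $V_{r-1}$ is $(1,\beta_{r-1})$-rich. Suppose that it holds for some $i\geq1$. Then $e(T_i)\gg p^{-k}$, so (P3) gives a family $\cG$ of $\Omega(nDt_i^k)$ edges inside $T_i$ with maximum degree at most
\[
(\tau/p)^{1/2}Dt_i^{k-1}=O\Big(\frac{(\tau/p)^{1/2}|\cG|}{nt_i}\Big)=o\Big(\frac{\lambda_iK^{1/k}|\cG|}{n}\Big).
\]
The last step uses \eqref{eq:room}. Moreover $\lambda_i^k|\cG|=\Omega(\omega^{k^r}q_i^{-k})\gg\tau^{-k}\geq D$. Thus $\cG$ is $i$-admissible, and $T_i$ has an $i$-system of order $k$ with at least $|\cG|$ members. By $(*)$ we get $e(T_{i-1})=\Omega(\lambda_i^knDt_i^k)$. Since $\lambda_it_i=t_{i-1}$, this completes the induction.
\end{proof}

\subsection{Auxiliary Lemmas}\label{sec:aux}

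It remains to prove Lemmas~\ref{lem:greedy} and~\ref{lem:typical}. Both follow from counting small configurations. In this section $X$ contains every vertex independently with the same probability, which is at most $rp$.

A \emph{pattern} is a $k$-uniform hypergraph of bounded size in which each vertex is marked as \emph{real} or \emph{virtual}. An \emph{occurrence} of a pattern is a map from its vertices to $V$ that sends every edge onto an edge of $\cH$, and sends the real vertices injectively into $X$. A virtual vertex may share its image with other vertices.

We bound the expected number of occurrences by placing the edges one at a time. Suppose that an edge has $i\geq1$ vertices that are already placed, and that $w$ of its other vertices are virtual. By \eqref{eq:step}, it contributes a factor
\begin{equation}\label{eq:factor}
O(\Delta_ip^{k-i-w})=O(p^{-w}).
\end{equation}
For $i=1$ and $w=0$ the factor is $O(\lambda_1)$.

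A \emph{tree} is built from one vertex by repeatedly adding an edge that has exactly one old vertex. A \emph{knot} consists of a tree, two distinct vertices $y,y'$ of the tree, and two further edges $g,g'$. These edges meet the tree exactly in $y$ and in $y'$ respectively, and they intersect each other.

\begin{lemma}\label{lem:knot}
A knot with $w$ virtual vertices has $O(\lambda_1p^{-w})$ occurrences in expectation.
\end{lemma}

\begin{proof}
Each virtual vertex changes the estimate by a factor $1/p$, so we may calculate as if all vertices were real. Placing $g$ contributes $O(nDp^k)=O(np)$. Next place $g'$, and then the edges of the path from $y$ to $y'$ in the tree, in order. The last edge of the path has exactly two placed vertices, so it contributes $O(\Delta_2p^{k-2})=O(\lambda_1/(np))$. Finally place the rest of the tree. By \eqref{eq:factor}, all edges other than $g$ and the last edge of the path contribute $O(1)$.
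\end{proof}

Let $Y_1,\dots,Y_m$ be a tower in $X$ with $m\leq r$, and let $1\leq j\leq m+1$. Let $f$ be a single vertex or an edge of $\cH$ that is contained in $\cl(Y_j)\cap\dots\cap\cl(Y_m)$. We grow a \emph{witness tree} for $f$, together with a map $\varphi$ to $V$. Start with a copy of $f$ whose vertices are virtual. Then perform steps $i=m,\dots,1$. In step $i$ consider every vertex $y$ that was present before this step, omitting the virtual vertices if $i<j$. We have $\varphi(y)\in\cl(Y_i)$, and we choose an edge of $\cH$ that shows this. Attach at $y$ a new edge with $k-1$ new real vertices, and map it onto the chosen edge.

The shape of the tree depends only on $j$, $m$ and $|f|$. An edge attached in step $i$, together with everything that later grows from its new vertices, has $k^{i-1}$ edges. So by \eqref{eq:q} the branches at one virtual vertex contribute a factor
\begin{equation}\label{eq:branch}
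O(\lambda_j\cdots\lambda_m)=O(q_{m+1}/q_j)
\end{equation}
to the expected number of occurrences.

Call $f$ \emph{clean} if $\varphi$ is injective on the real vertices, so that it is an occurrence of the witness tree. Suppose that $f$ is not clean. Vertices created in different steps have different images, since the $Y_i$ are disjoint. Consider the first step in which two new vertices receive the same image. They belong to two edges attached at different vertices. Take the tree as it was before this step, add these two edges, and identify those of their new vertices that have equal images. We obtain an occurrence of a knot whose virtual vertices are mapped onto $f$. Only boundedly many knots arise in this way.

\begin{proof}[Proof of Lemma~\ref{lem:greedy}]
Let $X=X_1$, and suppose that the greedy strategy fails at a vertex $x\in X$. The color classes $Y_1,\dots,Y_r$ just before the arrival of $x$ form a tower, and each of them closes $x$. Grow the witness tree of $x$ with $j=1$ and $m=r$. Since $x$ lies in $X$ but in none of the $Y_i$, we may mark it as real. So we find an occurrence of the witness tree or of a knot, with all vertices real. By \eqref{eq:branch} and Lemma~\ref{lem:knot}, the expected number of such occurrences is
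\[
O(np\cdot q_{r+1}/p)+O(\lambda_1)=O(\omega^{k^r})+o(1)=o(1).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:typical}]
Let $X=X_1\cup\dots\cup X_{r-1}$. We bound numbers of occurrences in $X$, so the estimates hold for all towers at once.

\smallskip\noindent(P1)
The bound on $|X|$ follows from Chernoff's inequality. Suppose that $x$ lies in more than $2^{ks}$ edges $f$ with $f\setminus\{x\}\subseteq X$. Then we can list $s$ of them so that each has a vertex outside $\{x\}$ and the earlier edges. By \eqref{eq:step}, the expected number of such lists is $O((p/\tau)^s)$. This is $o(1/n)$ for a large constant $s$, and we take a union bound over $x$.

\smallskip\noindent(P2)
Use witness trees of single vertices with $j=1$. By \eqref{eq:branch}, the tree has $O(nq_{m+1}/p)$ occurrences in expectation. The knots with one virtual vertex have $O(\lambda_1/p)$ occurrences in expectation, which is smaller because $nq_{m+1}\geq1$. By Markov's inequality, (P2) fails with probability at most $\xi/4$ if $L$ is large.

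\smallskip\noindent(P3)
Use witness trees of edges with $j=i+1$ and $m=r-1$, and delete the edges that are not clean. By Lemma~\ref{lem:knot} and Markov's inequality, the relevant knots a.a.s.\ have at most $p^{-k}$ occurrences in total. So we delete at most $p^{-k}$ edges.

To bound the degrees we use the standard method of high moments. Let $f$ denote the virtual edge of the witness tree, and remove all branches at one vertex $x_0$ of $f$. Let $Z_x$ count the occurrences of the resulting pattern that send $x_0$ to $x$. At most $Z_x$ clean edges contain $x$, and $\mathrm E[Z_x]=O(Dt^{k-1})$ by \eqref{eq:branch}.

Now prescribe the images of a nonempty set of real vertices, and condition on these images lying in $X$. Treat these vertices and $x_0$ as placed. Starting from a prescribed real vertex, place the edges of the path that leads to $f$. Only the last of them has a new virtual vertex, so by \eqref{eq:factor} the path contributes $O(1/p)$. The edge $f$ now has two placed vertices and contributes $O(\Delta_2)=O(D/n)$. Each remaining edge contributes $O(1)$. The conditional expectation of the number of occurrences with the prescribed images is therefore $O(D/(np))$. This is $O(Dt^{k-1})$, because
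\[
t^{k-1}\geq t^k\geq(q_r/p)^k=q_{r+1}/q_2\geq1/(np).
\]

For a constant $s$, expand $\mathrm E[Z_x^s]$ as a sum over $s$ maps, chosen one after another. Each map can overlap the images of the real vertices of the earlier maps in $O(1)$ ways. By the two estimates above, each way contributes $O(Dt^{k-1})$. Thus $\mathrm E[Z_x^s]=O\big((Dt^{k-1})^s\big)$, and
\[
\Pr\big[Z_x>(\tau/p)^{1/2}Dt^{k-1}\big]=O\big((p/\tau)^{s/2}\big)=o(1/n)
\]
if $s$ is large. A union bound over $x$ and $i$ finishes the proof.
\end{proof}

\section{Proof of Theorem~\ref{thm:rooted}}\label{sec:rooted}

As in \cite{Noever}, we apply a container theorem to the hypergraph formed by the non-root parts of the rooted configurations. The container method is due to Balogh, Morris and Samotij \cite{BMS15} and to Saxton and Thomason \cite{ST}. We use the following consequence of \cite[Corollary~3.6]{ST}, obtained by taking $\varepsilon=1/4$ there and bounding the co-degree function by the maximum co-degrees.

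\begin{theorem}[\cite{ST}]\label{thm:container}
For every $h\geq2$, the following holds for all sufficiently large integers $c$. Let $\cE$ be an $h$-uniform hypergraph with $n$ vertices and at least one edge. Let $0<\sigma<1/2$, and suppose that
\[
\Delta_i(\cE)\leq\frac{\sigma^{i-1}e(\cE)}{cn}\qquad(2\leq i\leq h).
\]
Then to every $c$-tuple $F$ of sets of at most $c\sigma n$ vertices one can assign a set $C'(F)$ that spans at most $e(\cE)/2$ edges, with the following property. Every set $A$ that spans at most $\sigma^he(\cE)/c$ edges is contained in $C'(F)$ for some such $F$ consisting of subsets of $A$.
\end{theorem}

Let $\beta$, $C$ and $\cG$ be as in Theorem~\ref{thm:rooted}. Write $q=q_j$, $\lambda=\lambda_j$ and $h=a(k-1)$. Consider the completions of $\cG$ in $C$ whose sets $B_x$ are pairwise disjoint. Let $\cE$ be the $h$-uniform hypergraph on $V$ whose edges are the unions $\bigcup_xB_x$ of these completions.

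\begin{lemma}\label{lem:codegree}
Uniformly in $C$ and $\cG$ we have $e(\cE)=\Omega(|\cG|D^a)$ and $\Delta_1(\cE)=O(e(\cE)/n)$, and
\[
\Delta_i(\cE)=o\big(q^{i-1}e(\cE)/n\big)\qquad(2\leq i\leq h).
\]
The implicit constants may depend on $\beta$.
\end{lemma}

\begin{proof}
Every root $x$ lies in $\core_\beta(C)$, so there are at least $\beta D$ choices for $B_x$. At most $h\Delta_2=o(D)$ of them meet the sets chosen for earlier roots. Hence there are at least $|\cG|(\beta D/2)^a$ completions with disjoint sets. An edge of $\cE$ can be split into the sets $B_x$ in $O(1)$ ways, and each $B_x$ leaves at most $\Delta_{k-1}=O(1)$ choices for its root. This gives $e(\cE)=\Omega(|\cG|D^a)$.

Put $u=q/\tau=o(1)$, so that $\lambda=u^{k-1}$. For $1\leq l\leq k-2$, tameness and $u^{-l}\leq u/\lambda$ give
\begin{equation}\label{eq:cod}
\Delta_{l+1}=O\Big(Dq^l\cdot\frac{u}{\lambda K^{1/k}}\Big).
\end{equation}
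By \eqref{eq:room} we have $\lambda K^{1/k}\geq1$. Consequently
\begin{equation}\label{eq:cod2}
\Delta_{l+1}=O(Dq^l)\quad(0\leq l\leq k-2),\qquad \Delta_k=1=Dq^{k-1}/\lambda.
\end{equation}

Fix a set $S$ of $i\geq1$ vertices, and put $Q=q^{i-1}|\cG|D^a/n$. We count the completions whose union contains $S$. Up to a constant factor, we may fix a partition $S=S_1\cup\dots\cup S_a$ with sizes $i_1\geq\dots\geq i_a\geq0$. We then count ordered members $(x_1,\dots,x_a)$ of $\cG$ together with sets $B_{x_l}\supseteq S_l$. Once $x_l$ is known, there are at most $\Delta_{i_l+1}$ choices for $B_{x_l}$. There are three cases.

\smallskip\noindent\emph{Case 1: $i_1=1$.}
Choose the roots first. Since $\Delta_1=O(D)$ and $\Delta_2=O(D/n)$, the count is $O(|\cG|D^an^{-i})=O\big((nq)^{1-i}Q\big)$.

\smallskip\noindent\emph{Case 2: $i_1\geq2$, and $i_l\leq k-2$ for all $l\geq2$.}
Choose $B_{x_1}$ and $x_1$ first, in $O(\Delta_{i_1})$ ways. By admissibility, at most $\lambda K^{1/k}|\cG|/n$ members of $\cG$ contain $x_1$. By \eqref{eq:cod} and \eqref{eq:cod2}, the count is
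\[
O\Big(\frac{Dq^{i_1-1}u}{\lambda K^{1/k}}\cdot\frac{\lambda K^{1/k}|\cG|}{n}\cdot\prod_{l\geq2}Dq^{i_l}\Big)=O(uQ).
\]

\smallskip\noindent\emph{Case 3: $a=k$ and $i_1=i_2=k-1$.}
Since $\Delta_{k-1}=O(1)$, there are $O(1)$ choices for $x_1$ and $x_2$. There are then $O(\Delta_2)=O(D/n)$ choices for the member of $\cG$. By \eqref{eq:cod2}, each $B_{x_l}$ has $O(Dq^{i_l}/\lambda)$ choices. Admissibility gives $D\leq\lambda^k|\cG|$, so the count is
\[
O\Big(\frac Dn\cdot\frac{D^aq^i}{\lambda^k}\Big)=O(qQ).
\]

For $i=1$ only Case 1 occurs, and it gives $O(Q)$. For $i\geq2$ all three bounds are $o(Q)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rooted}]
Let $c$ be large enough for Theorem~\ref{thm:container} with both $h=k-1$ and $h=k(k-1)$. By Lemma~\ref{lem:codegree} there is an integer $b\geq c$, depending on $\beta$ but not on $\eta$, $C$ or $\cG$, such that
\[
e(\cE)\geq|\cG|D^a/b\qquad\text{and}\qquad\Delta_1(\cE)\leq b\,e(\cE)/(2n).
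\]
Given $\eta$, let $\sigma=\eta q/c$. By Lemma~\ref{lem:codegree}, Theorem~\ref{thm:container} applies to $\cE$ and $\sigma$ when $n$ is large. For a $b$-tuple $F$ define $C(F)=C\cap C'(F')$, where $F'$ consists of the first $c$ entries of $F$.

All edges of $\cE$ lie inside $C$, and at most half of them lie inside $C(F)$. Therefore
\[
|C\setminus C(F)|\geq\frac{e(\cE)}{2\Delta_1(\cE)}\geq\frac nb.
\]
Finally, let $\alpha$ be the smaller of the two values of $(\eta/c)^h/(bc)$. Suppose that $\cG$ has at most $\alpha\lambda^a|\cG|$ completions in $A\subseteq C$. Since $\lambda^a=D^aq^h$, the number of edges of $\cE$ spanned by $A$ is at most
\[
\alpha q^hD^a|\cG|\leq\alpha bq^he(\cE)\leq\sigma^he(\cE)/c.
\]
So $A\subseteq C'(F')$ for some $c$-tuple $F'$ of subsets of $A$, each of size at most $c\sigma n=\eta nq$. Padding $F'$ with empty sets gives the required tuple $F$.
\end{proof}

\end{document}
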